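# A direct proof of the Whitney extension theorem for ultrajets of Beurling type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rainer's extension theorem for Whitney ultrajets of Beurling type with controlled loss of regularity. The extension is one explicit series of averaged Taylor polynomials. The proof uses no reduction to the Roumieu case, no Whitney cubes and no auxiliary weight functions. It works under the optimal integral condition, which answers a question of Rainer, and it needs no concavity assumption.

## 1. Introduction

### Definitions

A *weight function* is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $s\mapsto\omega(e^s)$ is convex, and $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$.

Throughout, $\omega$ and $\sigma$ are weight functions, $\varphi(s)=\omega(e^s)$ and $\psi(s)=\sigma(e^s)$. For $m>0$ and $k\in\mathbb N=\{0,1,\dots\}$ put
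$$
W^m_k=\sup_{s\ge0}e^{ks-m\varphi(s)},\qquad S^m_k=\sup_{s\ge0}e^{ks-m\psi(s)}.
$$
These numbers are finite. In terms of the Young conjugate, $W^m_k=\exp(m\varphi^*(k/m))$. The Beurling class $\mathcal E^{(\omega)}(\mathbb R^n)$ of [3] consists of the smooth functions $f$ such that, for every compact $X$ and every $m>0$,
$$
\sup_{x\in X,\ \alpha\in\mathbb N^n}|\partial^\alpha f(x)|/W^m_{|\alpha|}<\infty .
$$

Let $A\subseteq\mathbb R^n$ be closed and nonempty. A *jet* on $A$ is a family $F=(F^\alpha)_{\alpha\in\mathbb N^n}$ of continuous functions on $A$. A smooth function $f$ *extends* $F$ if $\partial^\alpha f|_A=F^\alpha$ for all $\alpha$. The Taylor polynomials of $F$ are
$$
T^k_a(x)=\sum_{|\alpha|<k}F^\alpha(a)\frac{(x-a)^\alpha}{\alpha!},\qquad a\in A,
$$
so $T^0_a=0$. For compact $K\subseteq A$, let $M_k(K)\in[0,\infty]$ be the least constant such that
$$
|F^\alpha(b)-\partial^\alpha T_a^k(b)|\le M_k(K)\frac{|a-b|^{k-|\alpha|}}{(k-|\alpha|)!}\qquad(a,b\in K,\ |\alpha|\le k).\tag{1}
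$$
For $|\alpha|=k$ this reads $|F^\alpha(b)|\le M_k(K)$. The jet belongs to $\mathcal E^{(\sigma)}(A)$ if $\sup_k M_k(K)/S^m_k<\infty$ for every compact $K\subseteq A$ and every $m>0$.

We use the norm $|x|=|x_1|+\dots+|x_n|$. It dominates the Euclidean norm, so every ultrajet in the usual sense [10] is one in our sense.

### Previous results

For $0<r\le1$ consider the condition
$$
\exists C>0\ \ \forall t>0:\qquad\int_1^\infty\frac{\omega(tu)}{u^{1+r}}\,du\le C\sigma(t)+C.\tag{S$_r$}
$$
We write (S) for (S$_1$). Each (S$_r$) implies (S).

For $\sigma=\omega$, Bonet, Braun, Meise and Taylor [1] proved that (S) characterizes extendability from all closed sets. For two weights, (S) is necessary and sufficient when $A$ is a point (Bonet, Meise and Taylor [2]) or a compact convex set with interior (Langenbruch [7]).

For general $A$, the known results assume that $\omega$ is concave and non-quasianalytic and that $\sigma(t)=o(t)$. Under these assumptions Rainer and Schindl [12, 13] showed that (S) characterizes extendability in the Roumieu classes. Rainer [10, Theorem 2] deduced that every jet in $\mathcal E^{(\sigma)}(A)$ has an extension in $\mathcal E^{(\omega)}(\mathbb R^n)$ if (S$_r$) holds for some $r<1$. He asked whether (S) suffices.

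To my knowledge, this is the best previous result in the Beurling case for two weight functions and general $A$, and [10] contains its only proof. That proof has three layers:

1. The Roumieu theorem [12, 13], proved with regularized weight matrices, optimal cutoff functions and a partition of unity on Whitney cubes.
2. A reduction that builds two new weight functions from the jet, using a convex majorant lemma from [1].
3. A second partition of unity, to pass from compact to closed sets.

See [11] for a survey of these methods.

### What is new

**Theorem.** *Let $\omega,\sigma$ be weight functions satisfying* (S), *and let $A\subseteq\mathbb R^n$ be closed. Then every $F\in\mathcal E^{(\sigma)}(A)$ has an extension $f\in\mathcal E^{(\omega)}(\mathbb R^n)$.*

This contains [10, Theorem 2] and answers the question above. By [2], condition (S) cannot be weakened. For example, the theorem covers the weights equal to $t/(\log t)^a$ and $t/(\log t)^{a-1}$ for large $t$, where $a>1$. This pair satisfies (S) but no (S$_r$) with $r<1$ [10].

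The proof occupies Sections 2 and 3 and uses no cited result. It replaces all three layers by the series (4) below. Each term is smooth on all of $\mathbb R^n$, so smoothness across $A$ needs no separate argument.

Several ingredients have classical sources. Infinite convolutions are the standard way to build ultradifferentiable cutoffs [6, §1.3–1.4]. Letting the Taylor degree grow near $A$ is an idea of Dyn'kin [5] and of Chaumat and Chollet [4]. Telescoping series with shrinking cutoffs were used by Pawłucki and Pleśniak [9]. The slowly increasing multiplier in Section 3 is a simple version of [4, Lemme 16], which is also used for the Borel map in [8].

## 2. The extension formula

Let $F$ be a jet for which all $M_k(K)$ are finite. The construction depends on two sequences, to be chosen in Section 3: integers $0=p_0\le p_1\le\cdots$ tending to infinity, and positive integers $N_0,N_1,\dots$ such that
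$$
\delta_j:=\sum_{i\ge j}N_ie^{-i}<\infty .
$$

### Kernels

Fix a smooth probability density $\theta$ supported in $\{|x|\le1\}$. Put $c=\max_{1\le\nu\le n}\|\partial_\nu\theta\|_{L^1}$ and $\theta_i(x)=e^{in}\theta(e^ix)$. Define
$$
\rho_j=\theta_j^{*N_j}*\theta_{j+1}^{*N_{j+1}}*\cdots .
$$
Precisely, $\rho_j$ is the law of a sum of independent random vectors, $N_i$ of which have density $\theta_i$ for each $i\ge j$. This sum converges absolutely and has norm at most $\delta_j$.

For each $i\ge j$, the law $\rho_j$ is the convolution of $\theta_i^{*N_i}$ with a probability measure. Hence $\rho_j$ is a smooth probability density supported in $\{|x|\le\delta_j\}$. Placing each derivative on a different factor $\theta_i$ gives
$$
\|\partial^\alpha\rho_j\|_{L^1}\le(ce^i)^{|\alpha|}\qquad(i\ge j,\ |\alpha|\le N_i).\tag{2}
$$

### The series

Let $d(y)=\operatorname{dist}(y,A)$ and fix a dense sequence in $A$. Let $\pi_j(y)$ be its first term $b$ with $|y-b|<d(y)+\delta_j$. The map $\pi_j:\mathbb R^n\to A$ is Borel and locally bounded. Define
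$$
g_j(x)=\int\rho_j(x-y)\,T^{p_j}_{\pi_j(y)}(x)\,dy,\qquad \chi_j=\rho_j*\mathbf 1_{\{d\le2\delta_j\}}.\tag{3}
$$
Both functions are smooth, by differentiation under the integral, and $g_0=0$. The function $\chi_j$ equals $1$ on $\{d\le\delta_j\}$ and is supported in $\{d\le3\delta_j\}$. Moreover $|\partial^\alpha\chi_j|\le\|\partial^\alpha\rho_j\|_{L^1}$.

The extension will be
$$
f=\sum_{j\ge0}u_j,\qquad u_j=\chi_j\,(g_{j+1}-g_j).\tag{4}
$$

### Estimates

**Lemma.** *Let $a,b\in K$, $t>0$ and $p\le q$. If $M_k(K)\le\varepsilon t^k$ for $p\le k\le q$, then for all $x$ and $\beta$,*
$$
|\partial^\beta(T_b^q-T_a^p)(x)|\le\varepsilon\,t^{|\beta|}e^{t|a-b|+t|x-b|}.
$$

*Proof.* Let $Q=T_b^q-T_a^p$. Then $\partial^\alpha Q(b)$ equals $F^\alpha(b)-\partial^\alpha T_a^p(b)$ if $|\alpha|<p$, equals $F^\alpha(b)$ if $p\le|\alpha|<q$, and vanishes otherwise. Apply (1) with $k=p$ in the first case and $k=|\alpha|$ in the second. In all cases
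$$
|\partial^\alpha Q(b)|\le\varepsilon t^{|\alpha|}e^{t|a-b|}.
$$
Now expand the polynomial $\partial^\beta Q$ at $b$ and use $\sum_\gamma t^{|\gamma|}|(x-b)^\gamma|/\gamma!=e^{t|x-b|}$. ∎

Put $w_j=\lfloor\varphi(j)\rfloor+1$ and $L=2c+1$. Since $\omega(2t)=O(\omega(t))$, there is a constant $H>0$ such that
$$
\varphi(i+1+\log L)\le Hw_{i-1}\qquad(i\ge1).\tag{5}
$$
For compact $K\subseteq A$ and $m>0$ define
$$
\eta_j(K)=\exp(15e^{j+1}\delta_j)\max_{p_j\le k\le p_{j+1}}M_k(K)e^{-(j+1)k},\qquad
E_m(K)=\sum_{j\ge0}\eta_j(K)e^{mHw_j}.
$$

**Proposition.** *Let $m>0$. Suppose that $N_i\ge mHw_i$ for all large $i$, and that $E_m(K)<\infty$ for every compact $K\subseteq A$. Then (4) defines a smooth extension $f$ of $F$. For every compact $X\subseteq\mathbb R^n$ there are a compact $K\subseteq A$ and a constant $B$, both independent of $F$, such that*
$$
|\partial^\alpha f(x)|\le2B\,E_m(K)\,W^m_{|\alpha|}\qquad(x\in X,\ \alpha\in\mathbb N^n).\tag{6}
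$$

*Proof.* Let $K=\{a\in A:\operatorname{dist}(a,X)\le6\delta_0\}$ and write $\eta_j=\eta_j(K)$.

*Step 1: one term.* Fix $x\in X$ and $a\in A$ with $|x-a|\le3\delta_j$. Put $P=T_a^{p_j}$ and let $l\in\{j,j+1\}$.

If $|x-y|\le\delta_l$ and $b=\pi_l(y)$, then $|y-b|\le|y-a|+\delta_l\le5\delta_j$. Hence $|x-b|\le6\delta_j$, $|a-b|\le9\delta_j$, and $a,b\in K$. The Lemma with $t=e^{j+1}$ gives
$$
|\partial^\beta(T_b^{p_l}-P)(x)|\le\eta_je^{(j+1)|\beta|}\qquad\text{for all }\beta.
$$
Since $\int\rho_l=1$, for every $z\in\mathbb R^n$ we have
$$
(g_l-P)(z)=\int\rho_l(z-y)\,(T^{p_l}_{\pi_l(y)}-P)(z)\,dy.
$$
Differentiate at $z=x$. The Leibniz rule and (2) give
$$
|\partial^\alpha(g_l-P)(x)|\le\eta_j\big((c+1)e^i\big)^{|\alpha|}\qquad(i>j,\ |\alpha|\le N_i).\tag{7}
$$
Write $g_{j+1}-g_j=(g_{j+1}-P)-(g_j-P)$ and apply the Leibniz rule and (2) once more:
$$
|\partial^\alpha u_j(x)|\le2\eta_j(Le^i)^{|\alpha|}\qquad(i>j,\ |\alpha|\le N_i).\tag{8}
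$$
This holds for every $x\in X$, because $u_j$ vanishes near $x$ when $d(x)>3\delta_j$.

*Step 2: summation.* Given $j$ and $k=|\alpha|$, take the least $i>j$ with $N_i\ge k$. It exists because $N_i\to\infty$. Choose $B\ge1$ such that $e^{mHw_\nu-N_\nu}\le B$ for all $\nu$. Taking $s=i+1+\log L$ in the definition of $W_k^m$ and using (5), we get
$$
(Le^i)^k=e^{ks-k}\le W_k^m\,e^{mHw_{i-1}-k}\le Be^{mHw_j}W_k^m.\tag{9}
$$
The last inequality holds because either $i-1=j$, or $k>N_{i-1}$ by minimality of $i$.

By (8) and (9), $|\partial^\alpha u_j|\le2B\eta_je^{mHw_j}W^m_{|\alpha|}$ on $X$ for all $j$ and $\alpha$. So (4) converges locally uniformly with all derivatives, and (6) holds.

*Step 3: the jet of $f$.* Fix $a\in A$ and $\alpha$, and take $X=\{a\}$. Each cutoff equals $1$ near $a$, so $u_0+\dots+u_{j-1}=g_j$ near $a$. Thus $\partial^\alpha f(a)=\lim_j\partial^\alpha g_j(a)$.

Once $p_j>|\alpha|$, we have $\partial^\alpha T_a^{p_j}(a)=F^\alpha(a)$. Then (7), with $x=a$ and $l=j$, and (9) give
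$$
|\partial^\alpha g_j(a)-F^\alpha(a)|\le B\eta_je^{mHw_j}W^m_{|\alpha|}.
$$
The right side tends to $0$ because $E_m(K)<\infty$. ∎

## 3. Proof of the Theorem

It remains to choose $(N_j)$ and $(p_j)$ so that the Proposition applies for every $m>0$.

### The integral condition

Put $r_j=\sum_{i\ge j}w_ie^{-i}$. Since $\varphi$ is increasing,
$$
\int_1^\infty\frac{\omega(e^ju)}{u^2}\,du=e^j\int_j^\infty\varphi(s)e^{-s}\,ds\ge(1-e^{-1})\,e^j\sum_{i\ge j}\varphi(i)e^{-i}.
$$
So (S) implies that $r_j$ is finite, $r_j\to0$, and $e^jr_j=O(\psi(j))$. Multiplying $\sigma$ by a positive constant does not change $\mathcal E^{(\sigma)}(A)$. We may therefore assume that
$$
w_j\le e^jr_j\le\psi(j)/300\qquad\text{for all large }j.\tag{10}
$$

### The parameters

Let $F\in\mathcal E^{(\sigma)}(A)$. For integers $\nu\ge1$ put $K_\nu=\{a\in A:|a|\le\nu\}$, and choose $C_\nu$ such that $M_k(K_\nu)\le C_\nu S_k^\nu$ for all $k$. Choose integers $0=J_1<J_2<\cdots$ with
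$$
r_{J_\nu}\le\tfrac12r_{J_{\nu-1}},\qquad C_\nu\le e^{J_\nu}\qquad(\nu\ge2).
$$
Set $m_j=\nu$ for $J_\nu\le j<J_{\nu+1}$. Then $m_j$ is nondecreasing and tends to infinity, and $C_{m_j}\le e^j$ for $j\ge J_2$.

With $\psi'$ denoting the right derivative, define
$$
N_j=m_jw_j\quad(j\ge0),\qquad p_0=0,\qquad p_j=\lfloor m_j\psi'(j)\rfloor\quad(j\ge1).
$$
The sequence $(p_j)$ is nondecreasing and tends to infinity, because $\psi$ is convex, increasing and unbounded. We now bound the two factors of $\eta_j(K)$.

### The first factor

For $i\ge j$ we have $m_i=m_j+\#\{\nu>m_j:J_\nu\le i\}$, and $J_\nu>j$ whenever $\nu>m_j$. Hence
$$
\delta_j=m_jr_j+\sum_{\nu>m_j}r_{J_\nu}\le(m_j+2)r_j\le3m_jr_j.
$$
In particular $\delta_j<\infty$. Since $45e<150$, (10) gives
$$
15e^{j+1}\delta_j\le\tfrac12m_j\psi(j)\qquad\text{for all large }j.\tag{11}
$$

### The second factor

Let $j\ge1$, $l\in\{j,j+1\}$ and $s\ge0$. Write $p_l=m_l\psi'(l)-\vartheta$ with $0\le\vartheta<1$. Convexity gives $\psi'(l)(s-l)\le\psi(s)-\psi(l)$, and $\vartheta(l-s)\le l$. Therefore
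$$
\begin{aligned}
p_l(s-j-1)-m_{j+1}\psi(s)&\le p_l(s-l)-m_l\psi(s)\\
&\le l-m_l\psi(l)\\
&\le j+1-m_j\psi(j).
\end{aligned}
$$
The expression $k(s-j-1)-m_{j+1}\psi(s)$ is affine in $k$, and we have just bounded it at $k=p_j$ and $k=p_{j+1}$. The same bound holds in between. Exponentiating and taking the supremum over $s$ gives
$$
S_k^{m_{j+1}}e^{-(j+1)k}\le e^{\,j+1-m_j\psi(j)}\qquad(p_j\le k\le p_{j+1}).\tag{12}
$$

### Conclusion

Fix $m>0$ and a compact $K\subseteq A$. For large $j$ we have $K\subseteq K_{m_{j+1}}$, and so $M_k(K)\le e^{j+1}S_k^{m_{j+1}}$ for all $k$. By (10), (11) and (12), for all large $j$,
$$
\eta_j(K)e^{mHw_j}\le\exp\Big(2j+2-\big(\tfrac12m_j-mH\big)\psi(j)\Big)\le e^{-j},\tag{13}
$$
since $m_j\to\infty$ and $\psi(j)/j\to\infty$. Thus $E_m(K)<\infty$. Also $N_j=m_jw_j\ge mHw_j$ for large $j$.

The Proposition therefore applies for every $m>0$, and the function (4) does not depend on $m$. So $f$ extends $F$ and belongs to $\mathcal E^{(\omega)}(\mathbb R^n)$. ∎

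## 4. Two by-products

The same formula also gives the Roumieu extension theorem on which [10] relies, and the extension operator of [10, Theorem 3]. Both hold under (S) alone.

The Roumieu classes $\mathcal E^{\{\omega\}}(\mathbb R^n)$ and $\mathcal E^{\{\sigma\}}(A)$ are defined by requiring the bounds of Section 1, on each compact set, for *some* $m>0$. They carry the projective limit topology over compact sets of the inductive limits over $m$. We keep the normalization (10).

**Corollary 1.** *If* (S) *holds and $A$ is compact, every $F\in\mathcal E^{\{\sigma\}}(A)$ has an extension in $\mathcal E^{\{\omega\}}(\mathbb R^n)$.*

*Proof.* Suppose $M_k(A)\le CS_k^\mu$ for all $k$. Take $m_j=\mu$ for all $j$, define $p_j$ as before, and put $N_j=\lceil\mu w_j\rceil$. Then $\delta_j\le\mu r_j+2e^{-j}$, so (11) holds. The proof of (12) is unchanged.

For $m=\mu/(4H)$ we have $N_j\ge mHw_j$ and, for large $j$,
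$$
\eta_j(A)e^{mHw_j}\le Ce^{\,j+1-\mu\psi(j)/4}.
$$
This is summable, so the Proposition applies. ∎

**Corollary 2.** *If* (S) *holds, $A$ is closed, and $\tau$ is a weight function with $\sigma(t)=o(\tau(t))$, then there is a continuous linear extension operator $\mathcal E^{\{\tau\}}(A)\to\mathcal E^{(\omega)}(\mathbb R^n)$.*

*Proof.* Choose the parameters of Section 3 using the constants
$$
C_\nu=\sup_{t\ge1}e^{\nu\sigma(t)-\tau(t)/\nu}<\infty.
$$
They do not depend on $F$, so (4) is linear in $F$.

Suppose that $M_k(K)\le C\sup_{t\ge1}t^ke^{-\mu\tau(t)}$ for all $k$. Then $M_k(K)\le CC_\nu S_k^\nu$ for all $\nu\ge1/\mu$. Hence (13) holds with an extra factor $C$, beyond an index independent of $F$. The finitely many earlier terms are also at most fixed multiples of $C$. So $E_m(K)\le C'C$ with $C'$ independent of $F$.

Thus each $E_m(K)$ is a continuous seminorm on $\mathcal E^{\{\tau\}}(A)$. The Proposition shows that (4) extends $F$, and (6) gives continuity. ∎

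## References

1. J. Bonet, R. W. Braun, R. Meise, B. A. Taylor, *Whitney's extension theorem for nonquasianalytic classes of ultradifferentiable functions*, Studia Math. 99 (1991), 155–184.
2. J. Bonet, R. Meise, B. A. Taylor, *On the range of the Borel map for classes of nonquasianalytic functions*, in: Progress in Functional Analysis, North-Holland Math. Stud. 170 (1992), 97–111.
3. R. W. Braun, R. Meise, B. A. Taylor, *Ultradifferentiable functions and Fourier analysis*, Results Math. 17 (1990), 206–237.
4. J. Chaumat, A.-M. Chollet, *Surjectivité de l'application restriction à un compact dans des classes de fonctions ultradifférentiables*, Math. Ann. 298 (1994), 7–40.
5. E. M. Dyn'kin, *Pseudoanalytic extension of smooth functions. The uniform scale*, Amer. Math. Soc. Transl. (2) 115 (1980), 33–58.
6. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
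7. M. Langenbruch, *Extension of ultradifferentiable functions*, Manuscripta Math. 83 (1994), 123–143.
8. D. N. Nenning, A. Rainer, G. Schindl, *The Borel map in the mixed Beurling setting*, arXiv:2205.08195.
9. W. Pawłucki, W. Pleśniak, *Extension of $C^\infty$ functions from sets with polynomial cusps*, Studia Math. 88 (1988), 279–287.
10. A. Rainer, *On the extension of Whitney ultrajets of Beurling type*, Results Math. 76 (2021); arXiv:2011.02178.
11. A. Rainer, *Ultradifferentiable extension theorems: a survey*, Expo. Math. 40 (2022); arXiv:2107.01061.
12. A. Rainer, G. Schindl, *On the extension of Whitney ultrajets*, Studia Math. 245 (2019), 255–287; arXiv:1709.00932.
13. A. Rainer, G. Schindl, *On the extension of Whitney ultrajets, II*, Studia Math. 250 (2020); arXiv:1808.10253.
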